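\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\1}{\boldsymbol{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE Bump detection in stationary Gaussian noise:\\
A short proof of the detection boundary\\[0.4cm]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Enikeeva, Munk, Pohlmann and Werner showed that a bump of relative length
$\lambda_n$ in the mean of $n$ samples of a stationary Gaussian process becomes
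detectable at the height $\sqrt{2f(0)\log(1/\lambda_n)/(n\lambda_n)}$, where $f$
is the spectral density. We give a short, elementary and self-contained proof of
this theorem. After the likelihood ratios are capped, one scalar inequality
bounds the interaction between all bump positions in terms of the operator norm
of a Gram matrix. The lower bound therefore needs no decay estimate for the
precision matrix and no law of large numbers. The upper bound is a union bound.
The proof also weakens the original assumptions on the bump length and on the
autocovariances.
\end{abstract}

\noindent\textit{Keywords:} minimax testing, time series, scan statistics,
truncated second moment, Toeplitz matrices\\[0.1cm]
\textit{AMS classification numbers:} Primary 62F03, 62M07, Secondary 60G15.

\section{Introduction}

\subsection{Model and problem statement}

Let $(Z_t)_{t\in\Z}$ be a centered stationary Gaussian process with known
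autocovariance function $\gamma$, and suppose that we observe
\begin{equation}\label{eq:model}
Y=\mu+\xi,\qquad \xi=(Z_1,\dots,Z_n)^T\sim\mathcal N_n(0,\Sigma_n),\qquad
\Sigma_n(i,j)=\gamma(i-j).
\end{equation}
The mean $\mu\in\R^n$ is either zero or a bump of known length
$\lambda_n\in(0,1)$, unknown position and unknown height. To be precise, write
$\mathcal I(\lambda_n)$ for the family of intervals $[x,x+\lambda_n)$ with
$0\le x\le 1-\lambda_n$, and $\1_I\in\R^n$ for the indicator vector of
$\{i: i/n\in I\}$. Given a minimal height $\Delta_n>0$, we test
\begin{equation}\label{eq:problem}
H_0:\ \mu=0\qquad\text{against}\qquad
H_1^n:\ \mu=\delta\1_I\ \text{ for some } I\in\mathcal I(\lambda_n),\
|\delta|\ge\Delta_n .
\end{equation}
The question is how large $\Delta_n$ must be, including the constant, for both
error probabilities to be small.

\subsection{Results}

The answer is the main theorem of Enikeeva, Munk, Pohlmann and Werner
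\cite[Theorem~2.1]{empw}. In terms of the spectral density
$f(\nu)=\sum_{h\in\Z}\gamma(h)e^{-2\pi ih\nu}$, the asymptotic minimax detection
boundary is
\begin{equation}\label{eq:boundary}
\varphi_n=\sqrt{\frac{-2f(0)\log\lambda_n}{n\lambda_n}}.
\end{equation}
They assume that $f$ is bounded away from zero, that
$\gamma(h)=O(|h|^{-1-\kappa})$ for some $\kappa>0$, that
$n\lambda_n/\log n\to\infty$, and that $\lambda_n\log n\to0$.

Our contribution is a simpler proof. It needs only absolute summability of
$\gamma$ in place of polynomial decay, and it removes the factor $\log n$ from
both conditions on $\lambda_n$.

\paragraph{Proof strategy.}
The harder half is the lower bound. As usual, we average the likelihood ratios
$L_1,\dots,L_N$ of $N=\lfloor1/\lambda_n\rfloor$ disjoint bumps
$\mu_1,\dots,\mu_N$. They are dependent: under $H_0$ the product $L_jL_k$ has
expectation $e^{G_{jk}}$, where $G_{jk}=\mu_j^T\Sigma_n^{-1}\mu_k$. If each ratio
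is capped at a level $\tau\ge1$, this expectation becomes at most
\[
\min\{e^{G_{jk}},\tau\}\le 1+G_{jk}+\tau G_{jk}^2 .
\]
The right-hand side is quadratic, so its average over all pairs $(j,k)$, the
diagonal included, is controlled by the operator norm $\|G\|$. Since the bumps
have disjoint supports and $\|\Sigma_n^{-1}\|$ is bounded, $\|G\|=O(\log N)$.
This crude estimate allows a cap $\tau=N^{1-o(1)}$, which is high enough for the
sharp constant.

The constant $f(0)$ enters both bounds for the same reason. The indicator of a
long interval barely changes under a shift, so it is almost an eigenvector of
$\Sigma_n$ with eigenvalue $\sum_h\gamma(h)=f(0)$. For the upper bound it then
suffices to scan a coarse grid of windows.

\subsection{Related work}

The lower bound in \cite{empw} rests on three substantial tools: a weak law of
large numbers for dependent arrays, Jaffard's theorem on the off-diagonal decay
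of inverse matrices \cite{jaffard,hj}, and asymptotic inversion formulas for
Toeplitz matrices, used as in the work of Keshavarz, Scott and Nguyen \cite{ksn}.
The upper bound there combines Gaussian concentration with a covering argument.
Our proof uses none of these. The asymptotic formulas in Lemma~\ref{lm:eigen} are
known, from \cite{il} for $\Sigma_n$ and, under polynomial decay, from
\cite{empw} for $\Sigma_n^{-1}$. We derive both from the standard fact that
nearly shift-invariant vectors are approximate eigenvectors of a convolution.

Averaging over disjoint bumps and truncating the likelihood ratio are classical
devices; see \cite{is,ds,bi}. Closest to our lower bound is the work of
Arias-Castro, Cand\`es and Plan \cite{acp}. They obtain sharp thresholds for
sparse alternatives in a linear model in which each column of the design is
appreciably correlated with few others, and they require no ordered pattern of
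decay. A bound on $\|G\|$ forces a structure of this kind, so the underlying
phenomenon is already present in their work. Proposition~\ref{prop:lower} gives a
direct non-asymptotic bound for a single signal. Pohlmann, Werner and Munk
\cite{pwm} prove a sharp lower bound for signals with pairwise non-positive inner
products, a sign condition that our assumptions do not provide. Abdalla, Paouris
and Vershynin \cite{apv} give lower bounds for arbitrary sets of Gaussian shifts,
up to absolute constants.

Scanning over a sparse approximating family of windows is an idea of
Arias-Castro, Donoho and Huo \cite{adh} and Walther \cite{walther}; see also
\cite{cw}. Calibrating such a scan by the union bound is known to be optimal for
independent data \cite{rw,wp}. We use a single-scale version of this method.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem and the two finite-sample inequalities
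behind it. Section~\ref{sec:proofs} contains the proofs. The proof of the theorem
ends in Section~\ref{sec:proofmain}. Section~\ref{sec:remaining} proves a
complement on the scan over all intervals.

\section{Main results}\label{sec:main}

\subsection{Notation and assumptions}

We write $\Prob_0$ and $\Prob_{I,\delta}$ for the laws of $Y$ when $\mu=0$ and
$\mu=\delta\1_I$, respectively. The errors of a test $\Phi:\R^n\to\{0,1\}$ are
\[
\bar\alpha(\Phi)=\Prob_0[\Phi=1],\qquad
\bar\beta(\Phi,\Delta)=\sup_{I\in\mathcal I(\lambda_n)}\ \sup_{|\delta|\ge\Delta}
\Prob_{I,\delta}[\Phi=0].
\]
The symbol $\|\cdot\|$ denotes the Euclidean norm or the induced operator norm,
and $Q(x)$ is the probability that a standard normal variable exceeds $x$.

\begin{Assumption}\label{as:length}
As $n\to\infty$, $\lambda_n\to0$ and $n\lambda_n\to\infty$.
\end{Assumption}

\begin{Assumption}\label{as:noise}
$\sum_{h\in\Z}|\gamma(h)|<\infty$ and $f_{\min}:=\min f>0$.
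\end{Assumption}

These are implied by Assumptions 1 and 2 of \cite{empw}, respectively.
Summability makes $f$ continuous, so that $f_{\max}:=\max f$ is finite. Throughout,
we abbreviate
\[
\ell=\log(1/\lambda_n),\qquad m=\lceil n\lambda_n\rceil-1 .
\]
Both tend to infinity and $m/(n\lambda_n)\to1$. We take $n$ so large that
$\ell\ge1$ and $m\ge1$. For $I=[x,x+\lambda_n)\in\mathcal I(\lambda_n)$, the
support of $\1_I$ has $\lfloor n\lambda_n\rfloor$ or $\lceil n\lambda_n\rceil$
elements if $x>0$, and $m$ elements if $x=0$. It is thus always of the form
\begin{equation}\label{eq:support}
\{a+1,\dots,b\}\subset\{1,\dots,n\}\qquad\text{with}\qquad b-a\in\{m,m+1\}.
\end{equation}

\subsection{Asymptotic detection boundary}

Our test uses $M=\lfloor (n-m)/d\rfloor+1$ windows of length $m$, placed on a
grid of spacing $d=\lceil m/\ell\rceil$. Put
\[
S_j=Y_{jd+1}+\dots+Y_{jd+m},\qquad 0\le j<M .
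\]
By stationarity, all $S_j$ have the same variance $\sigma^2$. For a level
$\alpha\in(0,1)$, define
\begin{equation}\label{eq:test}
\Phi_n^{\mathrm g}(Y)=1\quad\Longleftrightarrow\quad
\max_{0\le j<M}\frac{|S_j|}{\sigma}>t_\alpha:=\sqrt{2\log\frac{2M}{\alpha}} .
\end{equation}

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{as:length} and \ref{as:noise} hold, and let
$\alpha\in(0,1)$. Then $\varphi_n$ from \eqref{eq:boundary} is the asymptotic
minimax detection boundary of \eqref{eq:problem}:
\begin{enumerate}
\item[(a)] The tests \eqref{eq:test} satisfy
$\bar\alpha(\Phi_n^{\mathrm g})\le\alpha$, and
$\bar\beta(\Phi_n^{\mathrm g},c\varphi_n)\to0$ for every $c>1$.
\item[(b)] For every $0<c<1$,
\[
\inf_\Phi\,\bigl[\bar\alpha(\Phi)+\bar\beta(\Phi,c\varphi_n)\bigr]\to1,
\]
where the infimum runs over all tests. In particular,
$\limsup_n\bar\alpha(\Phi_n)\le\alpha$ implies
$\liminf_n\bar\beta(\Phi_n,c\varphi_n)\ge1-\alpha$.
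\end{enumerate}
\end{Theorem}

The test used in \cite{empw} scans all intervals. Theorem~\ref{thm:main} does not
rely on it, but we record that it too remains optimal under the present
assumptions.

\begin{Proposition}\label{prop:full}
Let $\Phi_n^{\mathrm a}$ reject when
$\sup_{I\in\mathcal I(\lambda_n)}|\1_I^TY|/\sqrt{\1_I^T\Sigma_n\1_I}$ exceeds
its $(1-\alpha)$-quantile $q_\alpha$ under $H_0$. Under Assumptions
\ref{as:length} and \ref{as:noise},
$\bar\beta(\Phi_n^{\mathrm a},c\varphi_n)\to0$ for every $c>1$.
\end{Proposition}

\subsection{Non-asymptotic results}

Each half of the theorem comes from an inequality for fixed $n$.

\begin{Proposition}\label{prop:upper}
The test \eqref{eq:test} satisfies $\bar\alpha(\Phi_n^{\mathrm g})\le\alpha$ and,
for every $\Delta>0$,
\[
\bar\beta(\Phi_n^{\mathrm g},\Delta)\le
Q\Bigl(\Bigl(1-\frac1\ell\Bigr)\frac{\Delta m}{\sigma}-t_\alpha\Bigr).
\]
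\end{Proposition}

The second inequality involves neither stationarity nor the shape of the signals.

\begin{Proposition}\label{prop:lower}
Let $\Sigma$ be positive definite, $\Prob_0=\mathcal N_n(0,\Sigma)$, and
$\Prob_k=\mathcal N_n(\mu_k,\Sigma)$ with $\mu_k\ne0$ for $1\le k\le N$. Let $G$
be the $N\times N$ matrix with entries $G_{jk}=\mu_j^T\Sigma^{-1}\mu_k$, and let
$s=\max_k\sqrt{G_{kk}}$. Then, for every $\tau\ge1$ and every test $\Phi$,
\begin{equation}\label{eq:lower}
\Prob_0[\Phi=1]+\max_{1\le k\le N}\Prob_k[\Phi=0]\ \ge\
1-\left(2Q\bigl(\sqrt{2\log\tau}-s\bigr)
+\frac{\|G\|+\tau\|G\|^2}{N}\right)^{1/2}.
\end{equation}
\end{Proposition}

\section{Proofs}\label{sec:proofs}

\subsection{An auxiliary result}

The following lemma contains everything we need to know about $\Sigma_n$.

\begin{Lemma}\label{lm:eigen}
Under Assumption \ref{as:noise}, the eigenvalues of $\Sigma_n$ lie in
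$[f_{\min},f_{\max}]$. If $u\in\R^n$ is the indicator vector of $r$ consecutive
indices, then
\[
u^T\Sigma_nu=f(0)\,r+o(r)\qquad\text{and}\qquad
u^T\Sigma_n^{-1}u=\frac{r}{f(0)}+o(r)
\]
as $r\to\infty$, uniformly in $n$ and in the position of the indices.
\end{Lemma}

\begin{proof}
The first claim follows from
$x^T\Sigma_nx=\int_{-1/2}^{1/2}f(\nu)\,|\sum_jx_je^{2\pi ij\nu}|^2\,d\nu$ and
Parseval's identity.

Extend $u$ by zero to $\Z$ and let $(B^hu)_i=u_{i-h}$, so that
$\|B^hu-u\|^2=2\min\{|h|,r\}$. Since $f(0)=\sum_h\gamma(h)$, the vector
$w=\Sigma_nu-f(0)u$ is the restriction of $\sum_h\gamma(h)(B^hu-u)$ to
$\{1,\dots,n\}$. Hence
\[
\frac{\|w\|}{\sqrt r}\le\sum_{h\in\Z}|\gamma(h)|\sqrt{2\min\{|h|/r,1\}} .
\]
The right-hand side depends only on $r$ and tends to zero by dominated
convergence. Finally,
\[
u^T\Sigma_nu-f(0)\,r=u^Tw,\qquad r-f(0)\,u^T\Sigma_n^{-1}u=u^T\Sigma_n^{-1}w .
\]
Both expressions are $o(r)$ by the Cauchy--Schwarz inequality, because
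$\|u\|=\sqrt r$ and $\|\Sigma_n^{-1}\|\le1/f_{\min}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Upper detection bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Under $H_0$ each $S_j/\sigma$ is standard normal, so the union bound gives
$\bar\alpha(\Phi_n^{\mathrm g})\le2Me^{-t_\alpha^2/2}=\alpha$.

Now let $\1_I$ have the support \eqref{eq:support}, let $|\delta|\ge\Delta$, and
put $j=\lfloor a/d\rfloor$. Then $j<M$, since $a\le n-m$. The $j$-th window
shares $m-(a-jd)\ge m-(d-1)\ge(1-1/\ell)m$ indices with the support. Under
$\Prob_{I,\delta}$, the variable $S_j/\sigma$ is therefore normal with variance
one and with a mean of absolute value at least $(1-1/\ell)\Delta m/\sigma$. The
test accepts only if $|S_j|/\sigma\le t_\alpha$, and the claim follows.
\end{proof}

\subsubsection{Lower detection bound}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
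Define the likelihood ratios, their capped versions, and the average of the
latter by
\[
L_k=\frac{d\Prob_k}{d\Prob_0}=\exp\bigl(\mu_k^T\Sigma^{-1}Y-\tfrac12G_{kk}\bigr),
\qquad \tilde L_k=\min\{L_k,\tau\},\qquad W=\frac1N\sum_{k=1}^N\tilde L_k .
\]
Since $\Prob_k[\Phi=0]\ge\E_0[\tilde L_k(1-\Phi)]$ for every $k$, the left-hand
side of \eqref{eq:lower} is at least
\begin{equation}\label{eq:risk}
\E_0\bigl[\Phi+W(1-\Phi)\bigr]\ge1-\E_0|W-1|
\ge1-\bigl(2(1-\E_0W)+(\E_0W^2-1)\bigr)^{1/2}.
\end{equation}

\emph{First moment.} Under $\Prob_k$, the variable $\log L_k$ is normal with mean
$s_k^2/2$ and variance $s_k^2$, where $s_k=\sqrt{G_{kk}}\le s$. As
$\E_0\tilde L_k\ge\E_0[L_k;\,L_k\le\tau]=\Prob_k[L_k\le\tau]$, we obtain
\begin{equation}\label{eq:first}
1-\E_0W\le\max_k\Prob_k[L_k>\tau]
=\max_kQ\Bigl(\frac{\log\tau}{s_k}-\frac{s_k}2\Bigr)
\le Q\bigl(\sqrt{2\log\tau}-s\bigr).
\end{equation}
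The last step uses $(\log\tau)/s_k+s_k/2\ge\sqrt{2\log\tau}$.

\emph{Second moment.} For all $j$ and $k$, equal or not,
$\E_0[\tilde L_j\tilde L_k]$ is at most $\E_0[L_jL_k]=e^{G_{jk}}$, and it is also
at most $\tau\,\E_0L_k=\tau$. Moreover,
\[
\min\{e^x,\tau\}\le1+x+\tau x^2\qquad\text{for all }x\in\R,
\]
because $e^x\le1+x+x^2$ for $x\le1$, while $\tau\le\tau x^2$ for $x>1$. Using
$\sum_{j,k}G_{jk}\le N\|G\|$ and
$\sum_{j,k}G_{jk}^2=\operatorname{tr}(G^2)\le N\|G\|^2$, we conclude that
\begin{equation}\label{eq:second}
\E_0W^2-1\le\frac1{N^2}\sum_{j,k=1}^N\bigl(G_{jk}+\tau G_{jk}^2\bigr)
\le\frac{\|G\|+\tau\|G\|^2}{N}.
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:risk} proves
\eqref{eq:lower}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Let $\Delta=c\varphi_n$, so that $\Delta\sqrt{m/f(0)}=(c+o(1))\sqrt{2\ell}$.

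(a) Since $m/\ell\le d\le m$, we have $M\le n/d\le n\ell/m=(1+o(1))\,\ell e^\ell$.
Hence $t_\alpha\le\sqrt{2\ell}+o(1)$. By Lemma~\ref{lm:eigen},
$\sigma^2=(1+o(1))f(0)m$, and so $\Delta m/\sigma=(c+o(1))\sqrt{2\ell}$. For
$c>1$, the argument of $Q$ in Proposition~\ref{prop:upper} thus tends to
$+\infty$.

(b) We apply Proposition~\ref{prop:lower} with $\Sigma=\Sigma_n$ and
\[
N=\lfloor1/\lambda_n\rfloor=\lfloor e^\ell\rfloor,\qquad
\mu_k=\Delta\1_{[(k-1)\lambda_n,\,k\lambda_n)},\qquad \tau=N/\ell^3 .
\]
Each $\mu_k$ belongs to the alternative, and $\tau\ge1$ for large $n$. The
$\mu_k$ have disjoint supports of size at most $m+1$. For $x\in\R^N$,
Lemma~\ref{lm:eigen} therefore gives
\[
0\le x^TGx\le\frac1{f_{\min}}\Bigl\|\sum_{k=1}^Nx_k\mu_k\Bigr\|^2
\le\frac{\Delta^2(m+1)}{f_{\min}}\,\|x\|^2 .
\]
Thus $\|G\|=O(\ell)$, and $(\|G\|+\tau\|G\|^2)/N=O(1/\ell)\to0$. By the same
lemma, $s=(c+o(1))\sqrt{2\ell}$, whereas $\sqrt{2\log\tau}=\sqrt{2\ell}+o(1)$.
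For $c<1$ it follows that $Q(\sqrt{2\log\tau}-s)\to0$. So the right-hand side of
\eqref{eq:lower}, which does not depend on $\Phi$, tends to one. As the errors of
the test $\Phi\equiv0$ sum to one, (b) follows.
\end{proof}

\begin{Remark}
The estimates $t_\alpha\le\sqrt{2\ell}+o(1)$ and
$\sqrt{2\log\tau}=\sqrt{2\ell}+o(1)$ have additive errors $o(1)$. The same proof
therefore covers heights $\Delta_n$ that approach the boundary. With $\Delta_n$
in place of $c\varphi_n$, conclusions (a) and (b) hold, respectively, when
\[
\frac{\Delta_nm}{\sigma}-\sqrt{2\ell}\to\infty
\qquad\text{and when}\qquad
\sqrt{2\ell}-\Delta_n\sup_{I\in\mathcal I(\lambda_n)}
\sqrt{\1_I^T\Sigma_n^{-1}\1_I}\to\infty .
\]
In the second case Lemma~\ref{lm:eigen} gives $\Delta_n^2m=O(\ell)$, so that
$\|G\|=O(\ell)$ as before. The lemmas of \cite{empw} are phrased with conditions
of this form, and their upper bound asks for a further margin of
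$\sqrt{\log\log n}$.
\end{Remark}

\subsubsection{Remaining proof}\label{sec:remaining}

For the scan over all intervals we use one more textbook fact, a consequence of
Doob's maximal inequality. If $U_r$ is the sum of the first $r$ terms of a
sequence of independent $\mathcal N(0,v)$ variables, then
\begin{equation}\label{eq:doob}
\Prob\Bigl[\max_{r\le d}|U_r|>x\Bigr]\le2e^{-x^2/(2dv)},\qquad x>0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:full}]
For $y\in\R^n$, let $V(y)$ be the maximum of $|y_{p+1}+\dots+y_{p+r}|$ over all
$p\in\{jd,\,jd+m:0\le j<M\}$ and $0\le r\le\min\{d,n-p\}$. If $\1_I$ has the
support \eqref{eq:support} and $j=\lfloor a/d\rfloor$, then both $a-jd$ and
$b-(jd+m)$ lie in $[0,d]$. Hence
\begin{equation}\label{eq:approx}
|\1_I^TY|\le|S_j|+2V(Y).
\end{equation}
By Lemma~\ref{lm:eigen} we may take
$\xi'\sim\mathcal N_n(0,f_{\max}\,\mathrm{id}_n-\Sigma_n)$ independent of $\xi$.
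The entries of $\xi+\xi'$ are independent $\mathcal N(0,f_{\max})$ variables, so
\eqref{eq:doob} gives
$\Prob[V(\xi+\xi')>x]\le\min\{1,4Me^{-x^2/(2df_{\max})}\}$. As $V$ is convex,
Jensen's inequality and integration of this tail bound yield
\[
\E V(\xi)\le\E V(\xi+\xi')=O\bigl(\sqrt{d\log(4M)}\bigr)
=o\bigl(\sqrt{m\ell}\bigr),
\]
where we used $\log(4M)=O(\ell)$ and $d/m\le1/\ell+1/m\to0$.

Under $H_0$, each of the events $\max_j|S_j|>\sigma t_{\alpha/2}$ and
$V(Y)>2\E V(\xi)/\alpha$ has probability at most $\alpha/2$, by
Proposition~\ref{prop:upper} and Markov's inequality. With \eqref{eq:approx} and
Lemma~\ref{lm:eigen}, this shows that
\[
q_\alpha\le\frac{\sigma t_{\alpha/2}+4\E V(\xi)/\alpha}
{\inf_{I\in\mathcal I(\lambda_n)}\sqrt{\1_I^T\Sigma_n\1_I}}
\le(1+o(1))\sqrt{2\ell}.
\]
Under $\Prob_{I,\delta}$ with $|\delta|\ge c\varphi_n$, the variable
$\1_I^TY/\sqrt{\1_I^T\Sigma_n\1_I}$ is normal with variance one. Its mean has
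absolute value at least $(c+o(1))\sqrt{2\ell}$, uniformly in $I$ and $\delta$.
Therefore
$\bar\beta(\Phi_n^{\mathrm a},c\varphi_n)\le Q\bigl((c-1+o(1))\sqrt{2\ell}\bigr)\to0$.
\end{proof}

\end{document}
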